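\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbb{G}}

\begin{document}

\title{A greedy proof of the defect and transference versions\\ of the Alon--Frankl--Lov\'asz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gishboliner, Glock, Michaeli and Sgueglia proved that, with high probability, every $q$-colouring of a random $n$-vertex $r$-uniform hypergraph of large constant average degree has a monochromatic matching of size nearly $\frac{n}{r+q-1}$. They obtained the same bound for almost complete hypergraphs. We give a short, self-contained proof of both theorems. Earlier proofs of the random version use either the sparse regularity lemma, or the Alon--Frankl--Lov\'asz theorem together with a matching theorem based on the nibble. Ours is a greedy process with exponential weights, and the only result it quotes is Hall's marriage theorem. The resulting constants are polynomial in the error parameter.
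\end{abstract}

\section{Introduction}\label{sec:intro}

Many theorems about complete graphs and hypergraphs survive, up to a small error, when the host is replaced by a sparse random one. Well-known instances of such \emph{transference} are due to R\"odl and Ruci\'nski~\cite{RR} for Ramsey's theorem, and to Conlon and Gowers~\cite{CG} and Schacht~\cite{Schacht} for Tur\'an's theorem. A typical proof takes the dense theorem as given and carries it over by a general tool such as sparse regularity. This paper concerns a case in which neither the dense theorem nor such a tool is needed.

The dense theorem in question determines the chromatic number of Kneser hypergraphs. It contains both Lov\'asz's solution~\cite{Lovasz} of Kneser's conjecture and the diagonal case of the Cockayne--Lorimer theorem~\cite{CL}, and it was proved by topological methods. In the language of matchings in $r$-uniform hypergraphs (\emph{$r$-graphs}), it reads as follows.

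\begin{theorem}[Alon, Frankl and Lov\'asz~\cite{AFL}]\label{thm:afl}
Let $r,q\ge2$ be integers. However the edges of the complete $r$-graph on $n$ vertices are coloured with $q$ colours, some colour has a matching of size $\lfloor\frac{n+q-1}{r+q-1}\rfloor$.
\end{theorem}

To see why the denominator is $r+q-1$, split the vertices into parts $V_1,\dots,V_q$ with sizes in the ratio $1:\dots:1:r$, and colour each edge with the least $i$ for which it meets $V_i$. A matching has at most $|V_i|$ edges of colour $i<q$, and at most $|V_q|/r$ edges of colour $q$. This colouring is available in every host, so all the bounds below are asymptotically sharp.

Write $\bG^{(r)}(n,p)$ for the random $r$-graph on $n$ vertices whose possible edges appear independently, each with probability $p$. Our aim is a simple proof of the following two results of Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS}. The case $r=2$ is due to Gishboliner, Krivelevich and Michaeli~\cite{GKM}.

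\begin{theorem}[Transference theorem~\cite{GGMS}]\label{thm:main}
Given integers $r,q\ge2$ and $\mu>0$, there is $C>0$ with the following property. If $p\ge Cn^{-r+1}$, then w.h.p.\ every $q$-colouring of the edges of $\bG^{(r)}(n,p)$ has a monochromatic matching with at least $(1-\mu)\frac{n}{r+q-1}$ edges.
\end{theorem}

\begin{theorem}[Defect theorem~\cite{GGMS}]\label{thm:defect}
Given integers $r,q\ge2$ and $\mu>0$, there is $\delta>0$ with the following property. If $n$ is large enough, then every $q$-edge-coloured $r$-graph with $n$ vertices and at least $(1-\delta)\binom nr$ edges has a monochromatic matching with at least $(1-\mu)\frac{n}{r+q-1}$ edges.
\end{theorem}

We know of three earlier proofs of Theorem~\ref{thm:main}. The original one~\cite{GGMS} derives Theorem~\ref{thm:defect} from Theorem~\ref{thm:afl} and a shadow inequality, and then applies a sparse hypergraph regularity lemma. Liu, Turevskii, Wang and Yan~\cite{LTWY} removed the topology: they apply sparse regularity, pass to fractional covers by linear programming duality, and analyse these with Carath\'eodory's theorem. Keevash and Michaeli~\cite{KM2} removed the regularity lemma instead. They obtain large fractional matchings from Theorem~\ref{thm:afl} by duality and clustering, spread them out using random sampling and Azuma's inequality, and round them with Kahn's version~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem, which rests on the nibble.

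Extending their work on graphs~\cite{KM1}, Keevash and Michaeli also showed that very little is required of the host. Say that an edge \emph{crosses} disjoint sets $X_1,\dots,X_r$ if it has one vertex in each of them. For a positive integer $s$, an $r$-graph is an \emph{$s$-connector} if any $r$ disjoint sets of $s$ vertices are crossed by an edge. Apart from the explicit bound on $\eta$, the next statement is the case of~\cite[Theorem~1.2]{KM2} in which all colours have the same target size. As noted there, it quickly implies Theorems~\ref{thm:main} and~\ref{thm:defect}.

\begin{theorem}[Connector theorem]\label{thm:connector}
Given integers $r,q\ge2$ and $0<\mu<1$, there is $\eta=\Omega_{r,q}(\mu^{6q+1})$ with the following property. If an $n$-vertex $r$-graph $G$ is an $s$-connector for some $s\le\eta n$, then every $q$-colouring of its edges has a monochromatic matching with at least $(1-\mu)\frac{n}{r+q-1}$ edges.
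\end{theorem}

Our contribution is a direct proof of Theorem~\ref{thm:connector}, consisting of three one-paragraph lemmas and a greedy process. It uses no topology, regularity, nibble, linear programming duality or concentration inequality. In particular, it does not use Theorem~\ref{thm:afl}.

Several of its ideas come from earlier work. The convexity argument behind Lemma~\ref{lem:light} was brought to this problem in~\cite{LTWY}; see also the proof of Lemma~2.1 in the paper of Kan, Lu and Yuan~\cite{KLY}, where essentially the same rounding appears. Vertices are grouped by a vector of $q$ weights in both~\cite{LTWY} and~\cite{KM2}. The process is an instance of the multiplicative weights method for packing problems, as in Young~\cite{Young} and Garg and K\"onemann~\cite{GK} (see~\cite{AHK} for a survey). The new step is to run this process, in all colours at once, on large monochromatic \emph{blocks} in place of single edges. Hall's theorem is then enough to turn the outcome into a matching.

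\bigskip
\noindent\textbf{Organisation.}
Section~\ref{sec:connector} proves Theorem~\ref{thm:connector}, and Section~\ref{sec:deductions} derives Theorems~\ref{thm:main} and~\ref{thm:defect} from it. Section~\ref{sec:remarks} comments on the bounds and the scope of the method.

\bigskip
\noindent\textbf{Notation.}
We put $[i]:=\{1,\dots,i\}$, so that $[0]=\emptyset$, and the set of colours is always $[q]$. For a real function $w$ and a finite set $U$, we abbreviate $\sum_{u\in U}w(u)$ to $w(U)$. Logarithms are natural, and `w.h.p.' means with probability tending to $1$ as $n\to\infty$.

\section{Proof of the connector theorem}\label{sec:connector}

We first outline the argument. A block is an $r$-tuple of vertex sets in which one fixed colour crosses all subsets that are not too small. Blocks can be found inside any $r$ large disjoint sets (Lemma~\ref{lem:block}). Their advantage over edges is that they can be shared out. If no vertex lies in more than $k$ blocks of some colour, then each of these blocks can be given a private $1/k$-fraction of its vertices, and can match almost all of them (Lemma~\ref{lem:hall}).

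It therefore suffices to collect many blocks of one colour while using no vertex more than $k$ times in that colour. We collect them one at a time, and discourage reuse by giving each vertex a weight in each colour which grows exponentially with use. We cannot control the colour of the next block, so we look for it among vertices that are light in all $q$ colours simultaneously (Lemma~\ref{lem:light}).

\medskip
Let $G$ be a $q$-edge-coloured $r$-graph on a vertex set $V$, and suppose that $G$ is an $s$-connector. Let $k$ be a positive integer, to be chosen later, and set
\[
 m_i:=k^{2i}s\qquad\text{for } 0\le i\le q.
\]
For $i\in[q]$, a \emph{block of colour $i$} is a tuple $(B_1,\dots,B_r)$ of disjoint vertex sets of size $m_i$, called its \emph{parts}, such that any subsets $Y_1\subseteq B_1,\dots,Y_r\subseteq B_r$ of size $m_{i-1}$ are crossed by an edge of colour~$i$. We find blocks by a familiar device from Ramsey theory: either a colour appears everywhere, or we can pass to subsets that avoid it.

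\begin{lemma}\label{lem:block}
For any disjoint sets $X_1,\dots,X_r\subseteq V$ of size $m_q$, there is a block $(B_1,\dots,B_r)$ of some colour with $B_j\subseteq X_j$ for all $j\in[r]$.
\end{lemma}

\begin{proof}
Take the least $i\in\{0,\dots,q\}$ for which there are sets $B_j\subseteq X_j$ of size $m_i$ such that every edge crossing $B_1,\dots,B_r$ has its colour in $[i]$. Such an $i$ exists because $q$ qualifies, and $i\ne0$ because $G$ is an $s$-connector. By minimality, any subsets $Y_j\subseteq B_j$ of size $m_{i-1}$ are crossed by an edge whose colour is not in $[i-1]$. This edge also crosses $B_1,\dots,B_r$, so its colour is $i$.
\end{proof}

For the next lemma, recall Hall's theorem~\cite{Hall}: a finite list of finite sets has a system of distinct representatives if, for every $h$, any $h$ members of the list together contain at least $h$ elements. Lists may have repetitions, and their members are always counted with multiplicity.

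\begin{lemma}\label{lem:hall}
Suppose that no vertex lies in more than $k$ members of a list of $N$ blocks of colour $i$. Then $G$ has a matching of colour $i$ with at least $(1-1/k)Nm_i/k$ edges.
\end{lemma}

\begin{proof}
The blocks have $rN$ parts in total, and any $h$ of these parts together contain at least $hm_i/k$ vertices. Hall's theorem, applied with each part repeated $m_i/k$ times, selects a subset of size $m_i/k$ in each part so that all $rN$ subsets are disjoint. For each block, take a maximal matching of colour-$i$ edges crossing its $r$ selected subsets. By the definition of a block, it leaves fewer than $m_{i-1}=m_i/k^2$ vertices of each subset uncovered. The union of these $N$ matchings is as required.
\end{proof}

The last lemma is where the number $r+q-1$ comes from. Its proof is the usual proof of Carath\'eodory's theorem, followed by rounding down.

\begin{lemma}\label{lem:light}
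Let $w_1,\dots,w_q$ be positive functions on a finite non-empty set $U$. Then there are $u_1,\dots,u_r\in U$, not necessarily distinct, such that
\[
 \sum_{j=1}^r w_i(u_j)\le(r+q-1)\frac{w_i(U)}{|U|}\qquad\text{for all } i\in[q].
\]
\end{lemma}

\begin{proof}
Consider the functions $x\colon U\to[0,\infty)$ satisfying
\[
 x(U)\ge r+q-1\qquad\text{and}\qquad \sum_{u\in U}x(u)w_i(u)=(r+q-1)\frac{w_i(U)}{|U|}\quad\text{for all } i\in[q].
\]
The constant $(r+q-1)/|U|$ is one of them. Choose one whose support $S$ is smallest. If $|S|>q$, then there is a non-zero real function $y$, vanishing outside $S$, with $\sum_u y(u)w_i(u)=0$ for all $i\in[q]$. Changing its sign if necessary, we have $y(U)\ge0$. Since $w_1$ is positive, $y$ takes a negative value, so there is a largest $\lambda>0$ for which $x+\lambda y$ is non-negative. This function satisfies the same conditions and has smaller support, a contradiction. Hence $|S|\le q$, and so $\sum_{u\in S}\lfloor x(u)\rfloor>x(U)-q\ge r-1$. We can thus choose $u_1,\dots,u_r$ using each $u$ at most $\lfloor x(u)\rfloor$ times, which gives $\sum_j w_i(u_j)\le\sum_u x(u)w_i(u)$ for all $i$.
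\end{proof}

It remains to run the process.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:connector}]
Put
\[
 L:=r+q-1,\quad \eps:=\frac\mu3,\quad k:=\left\lceil\frac{2\log(4L)}{\eps^2}\right\rceil,\quad \eta:=\frac{\eps}{rk^{3q}},\quad t:=(1-\eps)\frac nL.
\]
Then $\eta=\Omega_{r,q}(\mu^{6q+1})$ and $1/k\le\eps$. Moreover, $\log(1+\eps)\ge\eps-\eps^2/2$ gives
\begin{equation}\label{eq:k}
 (1+\eps)^{k-1}\ge\tfrac12e^{\eps^2k/2}e^{(1-\eps)\eps k}\ge2Le^{(1-\eps)\eps k}.
\end{equation}

We build a list of blocks, starting with the empty list. At any moment, let $d_i(v)$ be the number of blocks of colour $i$ in the list that contain the vertex $v$, and let
\[
 w_i(v):=(1+\eps)^{d_i(v)}.
\]
Call $(d_1(v),\dots,d_q(v))$ the \emph{type} of $v$. As long as $d_i(v)<k$ for all $i$ and $v$, we add a block as follows.

Let $U$ be the set of vertices whose type occurs at least $rm_q$ times. There are at most $k^q$ types, so $|V\setminus U|\le k^q\cdot rm_q=rk^{3q}s\le\eps n$. Thus $|U|\ge Lt$, and Lemma~\ref{lem:light} gives $u_1,\dots,u_r\in U$ with
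\begin{equation}\label{eq:light}
 \sum_{j=1}^r w_i(u_j)\le\frac{w_i(V)}{t}\qquad\text{for all } i\in[q].
\end{equation}
By the definition of $U$, there are disjoint sets $X_1,\dots,X_r$ of size $m_q$ such that every vertex of $X_j$ has the same type, and hence the same weights, as $u_j$. Lemma~\ref{lem:block} gives a block inside these sets, which we add to the list. If it has colour $i$, then $w_i(V)$ increases by $\eps m_i\sum_j w_i(u_j)$. By~\eqref{eq:light}, it is therefore multiplied by at most $1+\eps m_i/t\le e^{\eps m_i/t}$. The weights in the other colours do not change.

Every step increases $\sum_{i,v}d_i(v)$, so the process stops. At that point no vertex lies in more than $k$ blocks of any one colour. The last block, of colour $c$ say, contains a vertex $v$ with $d_c(v)=k$. Let $N$ be the number of blocks of colour $c$ in the final list, and consider the weights just before the last step. The vertex $v$ then has the same weights as one of the $u_j$ in~\eqref{eq:light}. Since $w_c(V)$ started at $n$, we get
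\[
 (1+\eps)^{k-1}=w_c(v)\le\frac{w_c(V)}{t}\le\frac nt\,e^{\eps Nm_c/t}\le2Le^{\eps Nm_c/t}.
\]
Comparing this with~\eqref{eq:k} yields $Nm_c/k\ge(1-\eps)t$. By Lemma~\ref{lem:hall}, there is a matching of colour $c$ of size at least
\[
 \Big(1-\frac1k\Big)(1-\eps)t\ge(1-\eps)^3\frac nL\ge(1-\mu)\frac{n}{r+q-1}.\qedhere
\]
\end{proof}

\section{Proof of the transference and the defect theorems}\label{sec:deductions}

Both theorems are trivial for $\mu\ge1$, so let $0<\mu<1$ and take $\eta$ from Theorem~\ref{thm:connector}. Let $n\ge1/\eta$ and $s:=\lfloor\eta n\rfloor$, so that $s\ge\eta n/2$. In each case we only have to check that the host is an $s$-connector, a property which does not involve the colouring.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
Let $C:=r(2/\eta)^r$, so that $ps^r\ge C(\eta/2)^rn=rn$. There are at most $2^{rn}$ ways to choose $r$ disjoint sets of size $s$, and each choice is crossed by no edge with probability $(1-p)^{s^r}\le e^{-rn}$. Hence $\bG^{(r)}(n,p)$ is an $s$-connector with probability at least $1-(2/e)^{rn}$, and Theorem~\ref{thm:connector} then applies to all of its $q$-colourings.
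\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:defect}]
Let $\delta:=(\eta/2)^r$. An $n$-vertex $r$-graph which is not an $s$-connector has at least $s^r\ge\delta n^r>\delta\binom nr$ non-edges. The given $r$-graph is therefore an $s$-connector, and Theorem~\ref{thm:connector} applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For fixed $r$ and $q$, the proof gives $C=O(\mu^{-r(6q+1)})$ in Theorem~\ref{thm:main}, whereas the regularity argument of~\cite{GGMS} leads to a constant of tower type. Likewise, solving for $\mu$ in Theorem~\ref{thm:connector} shows that every $q$-edge-coloured $n$-vertex $s$-connector has a monochromatic matching of size at least
\[
 \frac{n}{r+q-1}-O_{r,q}\big(n\,(s/n)^{1/(6q+1)}\big).
\]
We have not tried to optimise the exponent. Its dependence on $q$ comes from the $k^q$ types and from the $q$ successive scales in Lemma~\ref{lem:block}.

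The argument is asymptotic by nature, and does not recover the exact bound of Theorem~\ref{thm:afl}. For large $n$, a topology-free proof of that bound is given in~\cite{LTWY}. Also, Keevash and Michaeli~\cite{KM2} allow a different target size in each colour, which we have not treated. It would be interesting to find an equally short proof of the corresponding version of Lemma~\ref{lem:light}.

\end{document}
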